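\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Glob}{Glob}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Short proofs for diagonal cosets]{Short proofs of rationality and dimension formulas for some diagonal coset vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

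\begin{abstract}
Let $C(k,l)$ be the commutant of $L_{\g}(k+l,0)$ in $L_{\g}(k,0)\otimes L_{\g}(l,0)$. Assuming that $C(k,l)$ is rational and $C_2$-cofinite, X.~Lin computed its global dimension and the quantum dimensions of the multiplicity spaces. For $\g=E_8$ and $l=2$, Lin verified the assumption and classified the irreducible modules. We give simpler proofs of all these results. The dimension formulas and the classification are read off from one row and one column of a matrix identity. The orbifold theorems of Miyamoto and Carnahan--Miyamoto, on which the $E_8$ case depended, are replaced by two short arguments about involutions.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a finite dimensional simple Lie algebra. A tensor product of integrable highest weight $\widehat\g$-modules of levels $k$ and $l$ decomposes into integrable modules of level $k+l$. The multiplicity spaces carry unitary representations of the Virasoro algebra \cite{GKO}, and their characters were studied by Kac and Wakimoto \cite{KW}. They are also modules for the diagonal coset vertex operator algebra
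$$C(k,l)=C(L_{\g}(k+l,0),L_{\g}(k,0)\otimes L_{\g}(l,0)).$$

Lin \cite{Lin1} determined the global dimension of $C(k,l)$ and the quantum dimensions of the multiplicity spaces whenever $C(k,l)$ is rational and $C_2$-cofinite. For $\g=E_8$, Lin also proved that $C(k,2)$ has these two properties and that its irreducible modules are exactly the multiplicity spaces. The proof of the dimension formulas combines the transformation law and the asymptotics of branching functions \cite{KW} with the theorem of Krauel and Miyamoto \cite{KM} that every irreducible module occurs in a multiplicity space. The classification then follows by summing squares of quantum dimensions. Rationality and $C_2$-cofiniteness are deduced from the case $l=1$, due to Arakawa, Creutzig and Linshaw \cite{ACL}, by means of the orbifold theorems of Miyamoto \cite{M2} and Carnahan--Miyamoto \cite{CM}.

There are other routes to parts of these results. Dong, Ren and Xu \cite{DRX} treat dimensions and irreducibility through algebras in modular tensor categories, following Xu's work on conformal nets \cite{X}. Lin \cite{Lin2} finds the modular transformations of the coset trace functions, using theta functions and the results of \cite{Lin1}. Riesen \cite{R} extends Miyamoto's theorem to all finite groups. McRae \cite{Mc2} reduces the rationality of such cosets to their $C_2$-cofiniteness. Like \cite{CM}, that work proves rigidity by means of genus one correlation functions.

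In this paper we simplify both halves of Lin's proof. First, we show directly that the fixed points of an involution of a strongly regular vertex operator algebra are strongly regular (see Propositions \ref{c2} and \ref{rat}). For $C_2$-cofiniteness we use differential equations of the kind found in \cite{R}. For an involution, a three-term linear identity replaces the invariant theory and the support argument of that paper. For rationality we use only that a surjection splits if it splits after tensoring with a module that has the vacuum module as a direct summand. This step needs no rigidity, twisted modules or genus one functions. Lin's reduction to two involutions, which we keep, then gives the result for $E_8$ (see Theorem \ref{main1}).

Second, we use the fact that the matrix of branching multiplicities intertwines two $S$-matrices. The vacuum row of this relation shows that every irreducible module occurs and gives the global dimension. The vacuum column gives the quantum dimensions (see Theorem \ref{dims}). For $E_8$, the row and the column together force the branching matrix to be a permutation matrix (see Theorem \ref{main2}). Neither \cite{KM} nor any theorem on branching functions is assumed.

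We do rely on standard facts about affine and Virasoro algebras, the theorems of Zhu and Huang on the $S$-matrix, the general theory of tensor products and extensions, and, for $E_8$, the theorem of \cite{ACL}. These also underlie the original proof, and they are stated below.

Section 2 fixes notation. Section 3 treats involutions and the rationality of the $E_8$ coset. Section 4, which is independent of Section 3, proves the dimension formulas. Section 5 contains the classification.

\section{Preliminaries}

\subsection{Basic notions}
We follow \cite{FHL,LL} and write $Y(v,z)=\sum_n v_nz^{-n-1}$. A vertex operator algebra $V$ is of \emph{CFT type} if $V=\bigoplus_{n\ge0}V_n$ and $V_0=\C\vac$. It is \emph{self-dual} if it has a nondegenerate invariant bilinear form, \emph{rational} if its admissible modules are completely reducible, and \emph{$C_2$-cofinite} if $C_2(V)=\Span\{u_{-2}v\}$ has finite codimension. It is \emph{strongly regular} if it is simple and has these four properties. An \emph{extension} of $V$ is a vertex operator algebra containing $V$ and having the same conformal vector.

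A self-dual $V$ of CFT type is automatically simple. Indeed, a proper ideal is graded and has no component of weight $0$. It is therefore orthogonal to $\vac$, and by invariance to all of $V$. The form is determined by its value on $(\vac,\vac)$, so automorphisms preserve it. Hence the two eigenspaces of an involution are orthogonal, and the fixed point subalgebra is again self-dual, of CFT type and simple.

\subsection{Trace functions and quantum dimensions}
Let $V$ be strongly regular of central charge $c$, with irreducible modules $X_0=V,X_1,\dots,X_p$. For a $V$-module $X$ put
$$Z_X(v,\tau)=\tr_X o(v)\,e^{2\pi\sqrt{-1}\tau(L(0)-c/24)},$$
where $o(v)=v_{\wt v-1}$ for homogeneous $v$. These functions are multiplicative under tensor products of vertex operator algebras. Let $L[0]$ be Zhu's second grading operator, which depends only on the conformal vector.

\begin{theorem}[\cite{Z,DLM2,H2}]\label{zhu}
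The $Z_{X_i}$ are linearly independent as functions of $(v,\tau)$, and there is a matrix $S$ such that
$$Z_{X_i}(v,-1/\tau)=\sum_jS_{ij}Z_{X_j}(\tau^{L[0]}v,\tau).$$
The matrix $S$ is symmetric, $(S^2)_{00}=1$, and $S_{0i}\ne0$ for all $i$.
\end{theorem}

As in \cite{DJX}, define
$$\qdim X=\lim_{y\to0^+}\frac{Z_X(\vac,\sqrt{-1}y)}{Z_V(\vac,\sqrt{-1}y)},\qquad \Glob V=\sum_i(\qdim X_i)^2.$$
Suppose that $X_1,\dots,X_p$ have positive conformal weights. Then the term $j=0$ dominates in $Z_{X_i}(\vac,\sqrt{-1}y)=\sum_jS_{ij}Z_{X_j}(\vac,\sqrt{-1}/y)$ as $y\to0^+$. This gives the formulas of \cite{DJX}:
\begin{equation}\label{qd}
\qdim X_i=S_{0i}/S_{00},\qquad \Glob V=1/S_{00}^2.
\end{equation}

\subsection{Affine vertex operator algebras and diagonal cosets}
Fix a Cartan subalgebra $\h\subset\g$ and a set of positive roots. Let $Q\subset P$ be the root and weight lattices, $\theta$ the highest root, $\rho$ the Weyl vector and $h^\vee$ the dual Coxeter number. Identify $\h$ with $\h^*$ by the invariant form with $(\theta,\theta)=2$. Then
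\begin{equation}\label{roots}
(\theta,\rho)=h^\vee-1,\qquad \sum_{\alpha>0}(\lambda,\alpha)^2=h^\vee|\lambda|^2.
\end{equation}
Let $P_+^k$ be the set of dominant $\lambda\in P$ with $(\lambda,\theta)\le k$, and let
$$\Gamma=\{\gamma\in\h\mid(\gamma,\alpha)\in\{0,1\}\text{ for all }\alpha>0\}.$$
Thus $\Gamma$ consists of $0$ and the minuscule coweights. We have $k\Gamma\subset P_+^k$. As $\gamma$ runs through $\Gamma$, the map $\lambda\mapsto e^{-2\pi\sqrt{-1}(\lambda,\gamma)}$ runs once through the characters of $P/Q$.

\begin{theorem}[\cite{FZ,DLM1,K,KW}]\label{affine}
For a positive integer $k$, the vertex operator algebra $L_k=L_{\g}(k,0)$ is strongly regular of central charge $k\dim\g/(k+h^\vee)$. Its irreducible modules are the unitary modules $L_k(\lambda)$, $\lambda\in P_+^k$, of conformal weights
$$h^k_\lambda=\frac{(\lambda,\lambda+2\rho)}{2(k+h^\vee)}.$$
Its $S$-matrix $S^k$ is the Kac--Peterson matrix. It is symmetric and unitary, and
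$$S^k_{\lambda,0}>0,\qquad S^k_{\lambda,k\gamma}=e^{-2\pi\sqrt{-1}(\lambda,\gamma)}S^k_{\lambda,0}\quad(\gamma\in\Gamma).$$
\end{theorem}

In $L_{k_1}\otimes\dots\otimes L_{k_r}$ the diagonal copy of $\g$ generates $L_{k_1+\dots+k_r}$. Its commutant is a vertex operator algebra whose conformal vector is the difference of the two conformal vectors. The commutant is the kernel of the diagonal Sugawara operator $L(0)$, which is semisimple and self-adjoint for the invariant form. So the commutant is self-dual and of CFT type, and hence simple. This applies in particular to $C(k,l)$.

\section{Rationality of the $E_8$ coset}

In the first two subsections, $V$ is a self-dual $C_2$-cofinite vertex operator algebra of CFT type with an automorphism of order two. Write $V=W\oplus J$, where $W$ is the fixed point subalgebra and $J$ is the $(-1)$-eigenspace. Since $V$ is simple, it is spanned by the vectors $v_nb$ for any fixed nonzero $b\in J$ \cite[\S4.5]{LL}. Taking fixed points gives
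\begin{equation}\label{JJ}
W=\Span\{a_nb\mid a,b\in J,\ n\in\Z\}.
\end{equation}

\subsection{Involutions and $C_2$-cofiniteness}
Put
$$K=\Span\{w_{-2}v\mid w\in W,\ v\in V\}.$$
This subspace is graded, is stable under $L(-1)$, and contains $w_{-n}v$ for all $n\ge2$. Moreover $K=C_2(W)\oplus(K\cap J)$, and $K\cap J$ is spanned by the $w_{-2}a$ with $w\in W$, $a\in J$.

The next lemma is a case of Riesen's derivative bound. Both devices in its proof, translating several fields together and inserting a pair of fields that produces the vacuum, appear in \cite[\S\S3--4]{R}.

\begin{lemma}\label{cutoff}
If $a,b\in J$, then $a_{-n}\vac\in K$ and $a_{-n}b\in K$ for all large $n$.
\end{lemma}

\begin{proof}
Let $r\ge3$ and let $a^1,\dots,a^r\in J$ be homogeneous. By locality, for a large integer $N$ the series
$$F=\prod_{i<j}(z_i-z_j)^N\,Y(a^1,z_1)\cdots Y(a^r,z_r)\vac$$
does not depend on the order of the fields. It therefore lies in $V[[z_1,\dots,z_r]]$. Let $G\in V[[z_3,\dots,z_r]]$ be the corresponding series for $a^3,\dots,a^r$. Associativity gives
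$$F|_{z_1=z+x,\ z_2=z}=x^N\prod_{j\ge3}(z+x-z_j)^N(z-z_j)^N\cdot Y\big(Y(a^1,x)a^2,z\big)G.$$
The coefficients of $Y(a^1,x)a^2$ lie in $W$. For $w\in W$ and $v\in V$, the series $Y(w,z)v$ has no positive powers of $z$ modulo $K$. So modulo $K$ the right side has degree at most $D=2N(r-2)$ in $z$. The same holds for any pair of indices. Writing $\partial_i=\partial/\partial z_i$, the image $\bar F\in(V/K)[[z_1,\dots,z_r]]$ thus satisfies
$$(\partial_i+\partial_j)^{D+1}\bar F=0\qquad(i\ne j).$$
For distinct indices $i,j,s$ we have
$$2\partial_i=(\partial_i+\partial_j)+(\partial_i+\partial_s)-(\partial_j+\partial_s).$$
Hence $\partial_i^{3D+1}\bar F=0$ for all $i$, and $\bar F$ is a polynomial.

Consequently, if $m$ is large, every linear form $\phi$ on $V$ that is supported on $V_m$ and vanishes on $K$ satisfies $\phi(F)=0$. Cancelling $\prod(z_i-z_j)^N$ in the field $\C((z_1))\cdots((z_r))$ gives $\phi(Y(a^1,z_1)\cdots Y(a^r,z_r)\vac)=0$. Thus all vectors $a^1_{n_1}\cdots a^r_{n_r}\vac$ of large weight lie in $K$.

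By \eqref{JJ} and $V_0=\C\vac$, there are homogeneous $u,v\in J$ and $t\in\Z$ with $u_tv=\vac$. We may assume that $a,b$ are homogeneous. Now apply the cases $r=3$ and $r=4$ to
$$a_{-n}\vac=a_{-n}u_tv_{-1}\vac,\qquad a_{-n}b=a_{-n}b_{-1}u_tv_{-1}\vac.$$
This proves the lemma.
\end{proof}

The following is Miyamoto's theorem \cite{M2} for an involution. Viewing $J/(K\cap J)$ as a $\C[L(-1)]$-module is an idea from that paper. The induction on weights is the usual one from the theory of differential equations for intertwining operators \cite{H1}.

\begin{proposition}\label{c2}
$W$ is $C_2$-cofinite.
\end{proposition}

\begin{proof}
The space $C_2(V)\cap J$ is spanned by the $w_{-2}a$ and $a_{-2}w$ with $w\in W$, $a\in J$. By skew symmetry, $a_{-2}w\in-w_{-2}a+L(-1)J$. Since $V$ is $C_2$-cofinite, there is a finite dimensional graded subspace $E\subset J$ with
$$J=E+(K\cap J)+L(-1)J.$$
Induction on the weight gives $J=\C[L(-1)]E+(K\cap J)$. By Lemma \ref{cutoff}, $L(-1)^na=n!\,a_{-n-1}\vac$ lies in $K$ for $a\in E$ and large $n$. After enlarging $E$ we therefore have $J=E+(K\cap J)$, with $E$ still graded and finite dimensional.

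Put $H=C_2(W)+\Span\{a_nb\mid a,b\in E,\ n\in\Z\}$. By Lemma \ref{cutoff}, $H/C_2(W)$ is finite dimensional. By \eqref{JJ}, it remains to show that $a_nb\in H$ for all homogeneous $a,b\in J$ and all $n$. We use induction on $\wt a+\wt b$.

For homogeneous $w\in W$ and $u,v\in J$, the iterate and commutator formulas give, modulo $C_2(W)$,
\begin{align*}
(w_{-2}u)_nv&\equiv-\sum_{j\ge0}(j+1)\,u_{n-2-j}(w_jv),\\
u_n(w_{-2}v)&\equiv-\sum_{j\ge0}\binom{-2}{j}(w_ju)_{n-2-j}v.
\end{align*}
In each term on the right, the weights of the two factors from $J$ have a smaller sum than on the left. By the induction hypothesis, the class of $a_nb$ modulo $H$ is thus unchanged when $a$ or $b$ is altered by an element of $K\cap J$ of the same weight. So we may take $a,b\in E$, and then $a_nb\in H$.
\end{proof}

\subsection{Involutions and rationality}
Let $\cO$ be the category of grading-restricted generalized $W$-modules. We need three general facts. They hold for any $C_2$-cofinite $W$ of CFT type and any extension $V$ of $W$.

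\begin{enumerate}
\item[(T1)] $\cO$ is an abelian braided monoidal category with unit $W$, and its objects have finite length. The product $\boxtimes$ represents logarithmic intertwining operators and is right exact in each variable \cite{H3,HLZ}.
\item[(T2)] The vertex operator makes $V$ a commutative associative algebra in $\cO$. If the double braiding of $V$ with $X\in\cO$ is the identity, then $V\boxtimes X$ is a grading-restricted generalized $V$-module, functorially in $X$ \cite{HKL,CKM}.
\item[(T3)] If $\cO$ is semisimple, then $W$ is rational \cite[\S4]{Mc1}.
\end{enumerate}

The next result is the theorem of Carnahan and Miyamoto \cite{CM} for an involution. Steps 1--3 of the proof are standard simple current arguments (compare \cite{CKL,CM}). Step 4 takes the place of the proof of rigidity.

\begin{proposition}\label{rat}
If $V$ is strongly regular, then so is $W$.
\end{proposition}

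\begin{proof}
By Section 2.1, Proposition \ref{c2} and (T3), it suffices to split every surjection $p$ in $\cO$. We suppress the associativity and unit isomorphisms. The main tool is the following observation.
\begin{itemize}
\item[$(*)$] If $W$ is a direct summand of $T$ and $1_T\boxtimes p$ splits, then $p$ splits.
\end{itemize}
Indeed, if $T=W\oplus T_1$, then $1_T\boxtimes p=p\oplus(1_{T_1}\boxtimes p)$.

\emph{Step 1: $J\boxtimes J\cong W$.} The multiplication $\mu:J\boxtimes J\to W$ is surjective by \eqref{JJ}. Associativity in $V$ says that $\mu\boxtimes1_J=1_J\boxtimes\mu$. Using this twice gives $\mu\boxtimes1_{J\boxtimes J}=1_{J\boxtimes J}\boxtimes\mu$. Let $\iota:N\to J\boxtimes J$ be the kernel of $\mu$. Composing with $\iota\boxtimes1_{J\boxtimes J}$ yields $0=\iota\circ(1_N\boxtimes\mu)$. As $1_N\boxtimes\mu$ is surjective, $\iota=0$.

\emph{Step 2: parity.} By Step 1, the functor $J\boxtimes-$ is an equivalence. So the double braiding of $J$ with $X$ equals $1_J\boxtimes\epsilon_X$ for a unique automorphism $\epsilon_X$, natural in $X$. The hexagon axioms show that $\epsilon_{X\boxtimes Y}=\epsilon_X\boxtimes\epsilon_Y$, and that the double braiding of $J\boxtimes J\cong W$ with $X$ is $1\boxtimes\epsilon_X^2$. Hence $\epsilon_X^2=1$.

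Call $X$ \emph{even} if $\epsilon_X=1$ and \emph{odd} if $\epsilon_X=-1$. Every object is the direct sum of an even and an odd part, and morphisms preserve these parts. The unit $W$ is even, and parities add under $\boxtimes$. We may therefore assume that $p:X\to Y$ is a surjection between nonzero objects of the same parity.

\emph{Step 3: the even case.} By (T2), $1_V\boxtimes p$ is a surjection of admissible $V$-modules. It splits because $V$ is rational. Now apply $(*)$ with $T=V$.

\emph{Step 4: the odd case.} Let $Y'$ be the contragredient of $Y$. Applying skew symmetry and then the adjoint operation to the action of $W$ on $Y$ gives a nonzero morphism $Y\boxtimes Y'\to W'\cong W$ \cite{FHL,HLZ}. By parity, it is nonzero on $T=Y\boxtimes Z$, where $Z$ is the odd part of $Y'$. Since $W$ is simple, $T\to W$ is a surjection of even objects. By Step 3, $W$ is a direct summand of $T$.

The map $1_Z\boxtimes p$ is also a surjection of even objects, so it splits. Hence $1_T\boxtimes p=1_Y\boxtimes(1_Z\boxtimes p)$ splits, and so does $p$ by $(*)$.
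\end{proof}

\subsection{Rationality of $C(k,2)$ for $E_8$}
Let $\g=E_8$, and let $\cL=L(\frac12,0)$ be the simple Virasoro vertex operator algebra of central charge $\frac12$. It is strongly regular, and its irreducible modules have conformal weights $0,\frac12,\frac1{16}$. We use three known results.

\begin{theorem}[\cite{ACL}]\label{acl}
For $\g=E_8$ and every positive integer $k$, the coset $C(k,1)$ is strongly regular.
\end{theorem}

\begin{theorem}[\cite{ABD,HKL}]\label{ext}
Let $U$ be strongly regular, and suppose that its irreducible modules other than $U$ have positive conformal weights. Then every simple extension of $U$ of CFT type is rational and $C_2$-cofinite.
\end{theorem}

\begin{theorem}[\cite{M1}]\label{ising}
Let $A$ be a vertex operator algebra with a Virasoro vector $e\in A_2$ that generates $\cL$. Let $A=A(0)\oplus A(\frac12)\oplus A(\frac1{16})$ be the isotypic decomposition under $\cL$. Changing the sign on $A(\frac1{16})$ is an automorphism of $A$. Changing the sign on $A(\frac12)$ is an automorphism of $A(0)\oplus A(\frac12)$.
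\end{theorem}

The reduction in the following proof is Lin's \cite{Lin1}.

\begin{theorem}\label{main1}
For $\g=E_8$ and every positive integer $k$, the coset $C(k,2)$ is rational and $C_2$-cofinite.
\end{theorem}

\begin{proof}
Let $A$ be the commutant of the diagonal $L_{k+2}$ in $L_k\otimes L_1\otimes L_1$. By Section 2.3 it is self-dual, simple and of CFT type. The conformal inclusions
$$C(k,1)\otimes L_{k+1}\subset L_k\otimes L_1,\qquad C(k+1,1)\otimes L_{k+2}\subset L_{k+1}\otimes L_1$$
show that $A$ is an extension of $U=C(k,1)\otimes C(k+1,1)$. By Theorem \ref{acl}, $U$ is strongly regular. The positivity hypothesis of Theorem \ref{ext} holds for each factor by Theorem \ref{dims}(1) below, whose proof does not use this section. It therefore holds for $U$, and $A$ is strongly regular.

Let $e$ be the conformal vector of $C(1,1)\subset L_1\otimes L_1$. Its central charge is $8+8-\frac{31}2=\frac12$, so by unitarity it generates $\cL$. The commutant of $e$ in $L_1\otimes L_1$ is an extension of $L_2$ of CFT type. It equals $L_2$, since the other two irreducible $L_2$-modules have the nonintegral conformal weights $\frac{15}{16}$ and $\frac32$. Hence the commutant of $e$ in $A$ is $A\cap(L_k\otimes L_2)=C(k,2)$. In other words,
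$$A(0)=C(k,2)\otimes\cL.$$
By Theorem \ref{ising}, $A(0)$ is obtained from $A$ by twice taking the fixed points of an automorphism of order at most two. By Proposition \ref{rat}, it is strongly regular.

The $C_2$-quotient of a tensor product is the tensor product of the $C_2$-quotients, so $C(k,2)$ is $C_2$-cofinite. If $X$ is an admissible $C(k,2)$-module, then $X\otimes\cL$ is a completely reducible $A(0)$-module. Its submodules are the spaces $X_1\otimes\cL$ with $X_1$ a submodule of $X$. So $X$ is completely reducible.
\end{proof}

\section{Global dimensions and quantum dimensions of diagonal cosets}

Now let $\g$ be any finite dimensional simple Lie algebra, let $k,l$ be positive integers, and put $C=C(k,l)$. For $a=(\lambda,\mu,\nu)$ in $I=P_+^k\times P_+^l\times P_+^{k+l}$, the multiplicity space
$$M_a=M_{\lambda,\mu}^{\nu}=\Hom_{L_{k+l}}\big(L_{k+l}(\nu),L_k(\lambda)\otimes L_l(\mu)\big)$$
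is a $C$-module. We identify it with the space of highest weight vectors of $\h$-weight $\nu$ for the diagonal $\widehat\g$. As $L_{k+l}\otimes C$-modules,
\begin{equation}\label{branch}
L_k(\lambda)\otimes L_l(\mu)=\bigoplus_{\nu\in P_+^{k+l}}L_{k+l}(\nu)\otimes M_{\lambda,\mu}^\nu.
\end{equation}
Write $0=(0,0,0)$, so that $M_0=C$. For $\gamma\in\Gamma$ put $a_\gamma=(k\gamma,l\gamma,(k+l)\gamma)$.

We first locate the vectors of weight zero. The answer is due to Kac and Wakimoto \cite{KW}, and we include a direct computation.

\begin{lemma}\label{zero}
All conformal weights in $M_a$ are nonnegative. The weight zero subspace vanishes unless $a=a_\gamma$ for some $\gamma\in\Gamma$. In that case it is one-dimensional and generates a copy of $C$.
\end{lemma}

\begin{proof}
Put $\kappa=k+l+h^\vee$ and $\xi=\lambda+\mu$. Let $0\ne v\in M_a$ lie $n$ levels above the lowest weight space of $L_k(\lambda)\otimes L_l(\mu)$. Then $\nu=\xi+n\theta-\beta$, where $\beta$ is a nonnegative integral combination of the simple roots of $\g$. The conformal weight of $v$ for $C$ is $s+t$, where
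$$s=h^{k+l}_\xi+n-h^{k+l}_\nu,\qquad t=h^k_\lambda+h^l_\mu-h^{k+l}_\xi.$$
Since $\xi,\nu\in P_+^{k+l}$, the first identity in \eqref{roots} gives
$$2\kappa s=(\beta,\xi+\nu+2\rho)+n\big(2\kappa-(\theta,\xi+\nu+2\rho)\big)\ge2(\beta,\rho)+2n.$$
So $s\ge0$, with equality exactly when $n=0$ and $\beta=0$. This means that $v$ is a multiple of the tensor product of the two highest weight vectors. Next,
\begin{align*}
\kappa t&=l\,h^k_\lambda+k\,h^l_\mu-(\lambda,\mu)\\
&=l\Big(h^k_\lambda-\frac{|\lambda|^2}{2k}\Big)+k\Big(h^l_\mu-\frac{|\mu|^2}{2l}\Big)+\frac{|l\lambda-k\mu|^2}{2kl}.
\end{align*}
By the second identity in \eqref{roots},
$$h^k_\lambda-\frac{|\lambda|^2}{2k}=\frac1{2k(k+h^\vee)}\sum_{\alpha>0}(\lambda,\alpha)\big(k-(\lambda,\alpha)\big).$$
Every summand is nonnegative, and all vanish exactly when $\lambda\in k\Gamma$. The same holds for $\mu$ at level $l$. Thus $t\ge0$, with equality exactly when $\lambda/k=\mu/l\in\Gamma$.

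It remains to identify the module generated by a vector $v$ of weight zero. The Virasoro algebra of $C$ acts unitarily on $M_a$ \cite{GKO}, and $L(0)v=L(1)v=0$. Hence $\|L(-1)v\|^2=0$. It follows that $w\mapsto w_{-1}v$ is a homomorphism of $C$-modules $C\to M_a$ \cite[\S4.7]{LL}. It is injective because $C$ is simple.
\end{proof}

For the rest of this section, assume that $C$ is rational and $C_2$-cofinite. By Section 2.3 it is then strongly regular. Let $X_0=C,X_1,\dots,X_p$ be its irreducible modules and $S$ its $S$-matrix. Define a nonnegative integer matrix $B$ and an $I\times I$ matrix $\Sigma$ by
$$M_a\cong\bigoplus_iX_i^{\oplus B_{ai}},\qquad \Sigma=S^k\otimes S^l\otimes\overline{S^{k+l}}.$$
The matrix $\Sigma$ is symmetric, and $\Sigma_{0a}=S^k_{0,\lambda}S^l_{0,\mu}S^{k+l}_{0,\nu}>0$. Versions of the next relation appear in \cite{KW}, \cite{Lin2} and \cite[\S5]{DRX}. It follows at once from Zhu's theorem.

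\begin{lemma}\label{intertwine}
$BS=\Sigma B$.
\end{lemma}

\begin{proof}
For $u\in L_{k+l}$ and $w\in C$, the decomposition \eqref{branch} gives
$$Z_{L_k(\lambda)\otimes L_l(\mu)}(u\otimes w,\tau)=\sum_{\nu,i}B_{(\lambda,\mu,\nu),i}\,Z_{L_{k+l}(\nu)}(u,\tau)\,Z_{X_i}(w,\tau).$$
Replace $\tau$ by $-1/\tau$. Apply Theorem \ref{zhu} to $L_k\otimes L_l$ on the left and to $L_{k+l}\otimes C$ on the right; these algebras have the same conformal vector. Comparing the coefficients of the linearly independent functions $Z_{L_{k+l}(\nu)}Z_{X_i}$ gives
$$(S^k\otimes S^l\otimes1)B=(1\otimes1\otimes S^{k+l})BS.$$
Finally, $(S^{k+l})^{-1}=\overline{S^{k+l}}$.
\end{proof}

We need only the vacuum row and the vacuum column of this identity. Since $B_{0i}=\delta_{0i}$, the row reads
\begin{equation}\label{row}
S_{0i}=\sum_aB_{ai}\Sigma_{0a}.
\end{equation}
By Lemma \ref{zero}, $B_{a0}$ is $1$ if $a$ is one of the $a_\gamma$ and is $0$ otherwise. By Theorem \ref{affine}, $\Sigma_{a,a_\gamma}=e^{-2\pi\sqrt{-1}(\lambda+\mu-\nu,\gamma)}\Sigma_{0a}$. Summing over the characters of $P/Q$ and using the symmetry of $S$, the column reads
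\begin{equation}\label{col}
\sum_iB_{ai}S_{0i}=\begin{cases}|P/Q|\,\Sigma_{0a}&\text{if }\lambda+\mu-\nu\in Q,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{dims}
Suppose that $C=C(k,l)$ is rational and $C_2$-cofinite.
\begin{enumerate}
\item Every irreducible $C$-module occurs in some $M_a$. Those other than $C$ have positive conformal weight.
\item The global dimension is
$$\Glob C=\frac1{|P/Q|^2\big(S^k_{0,0}S^l_{0,0}S^{k+l}_{0,0}\big)^2}.$$
\item For $(\lambda,\mu,\nu)\in I$ with $\lambda+\mu-\nu\in Q$,
$$\qdim M_{\lambda,\mu}^\nu=\frac{S^k_{0,\lambda}S^l_{0,\mu}S^{k+l}_{0,\nu}}{S^k_{0,0}S^l_{0,0}S^{k+l}_{0,0}}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
As in \cite{KM}, occurrence comes from $S_{0i}\ne0$: by \eqref{row}, some $B_{ai}$ is nonzero. Lemma \ref{zero} gives the rest of (1), so \eqref{qd} applies. Taking $i=0$ in \eqref{row} gives $S_{00}=|P/Q|\Sigma_{00}$, which proves (2). Dividing \eqref{col} by $S_{00}$ proves (3).
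\end{proof}

\section{Irreducible modules of the $E_8$ coset}

The classification follows from \eqref{row} and \eqref{col} by a positivity argument of the kind used for permutation modular invariants \cite{G}. For $E_8$ we have $P=Q$, so the condition $\lambda+\mu-\nu\in Q$ always holds.

\begin{theorem}\label{main2}
Let $\g=E_8$ and let $k$ be a positive integer. The modules
$$M_{\lambda,\mu}^\nu\qquad(\lambda\in P_+^k,\ \mu\in P_+^2,\ \nu\in P_+^{k+2})$$
are irreducible and pairwise nonisomorphic, and every irreducible $C(k,2)$-module is isomorphic to one of them.
\end{theorem}

\begin{proof}
By Theorem \ref{main1}, the results of Section 4 apply. Equations \eqref{row} and \eqref{col} become
$$S_{0i}=\sum_aB_{ai}\Sigma_{0a},\qquad\Sigma_{0a}=\sum_iB_{ai}S_{0i}.$$
Since $\Sigma_{0a}>0$ and $S_{0i}\neq0$, no row or column of $B$ is zero, and $S_{0i}>0$. Therefore
\begin{align*}
\sum_a\Sigma_{0a}&=\sum_i\Big(\sum_aB_{ai}\Big)S_{0i}\ge\sum_iS_{0i}\\
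&=\sum_a\Big(\sum_iB_{ai}\Big)\Sigma_{0a}\ge\sum_a\Sigma_{0a}.
\end{align*}
Equality holds throughout, so every row and every column of $B$ has sum $1$. Thus $B$ is a permutation matrix, which is the assertion.
\end{proof}

\begin{remark}
The same proof works whenever $P=Q$ and $C(k,l)$ is rational and $C_2$-cofinite. Lemma \ref{intertwine} then identifies $S$ with $\Sigma$. For $E_8$ and $l=2$ this recovers the $S$-matrix used in \cite{Lin2} to compute the fusion rules.
\end{remark}

\begin{remark}
We did not need Lin's general criterion \cite[Theorem 5.1]{Lin1}, but it also follows from Theorem \ref{dims}. Under the hypothesis of that theorem, let $W^j=\bigoplus_iX_i^{\oplus m_{ji}}$ be finitely many nonzero modules such that each $M_a$ is a direct sum of copies of them. Put $d_i=\qdim X_i$, which is positive by \eqref{row}. Every $X_i$ occurs in some $W^j$, so
$$\sum_j(\qdim W^j)^2\ge\sum_{i,j}m_{ji}^2d_i^2\ge\Glob C.$$
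If the two ends are equal, then $(m_{ji})$ is a permutation matrix. The $W^j$ then list the irreducible modules without repetition.
\end{remark}

\end{document}
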